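# Exact criteria for defining henselian valuation rings in the Macintyre language

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehm and Prestel gave sufficient conditions for a henselian valuation ring to be existentially or universally definable in the Macintyre language. We give necessary and sufficient conditions for all equicharacteristic henselian fields, in every characteristic. The main tool is an existential Ax–Kochen–Ershov principle for that language. We also extend their uniform existential definition, using an explicit formula with one quantifier, and show where it must fail in characteristic 2. Finally, we characterize the classes of value groups that admit a uniform ∃∀-definition in the ring language. This settles the case they left open for higher local fields.

## 1. Introduction

Definability always means definability without parameters. The Macintyre language $\mathcal L_{\rm Mac}$ is the ring language $\mathcal L_{\rm ring}$ together with predicates $P_n$ for the $n$-th powers. A valued field $(K,v)$ has valuation ring $\mathcal O_v$, maximal ideal $\mathfrak m_v$, residue field $Kv$ and value group $vK$. In a lexicographic sum $\Delta\oplus\Gamma$, the first summand is convex. We write $F((\Gamma))$ for the Hahn series field.

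### Previous results

Cluckers, Derakhshan, Leenknegt and Macintyre [CDLM] gave a uniform existential $\mathcal L_{\rm Mac}$-definition of henselian valuation rings with finite or pseudofinite residue field. A residue field of characteristic 2 was required to contain a non-cube. They removed this requirement by adding an Artin–Schreier predicate, which is expressible by $P_2$ when $\operatorname{char}K\ne2$.

Fehm and Prestel [FP] proved the following for henselian $(K,v)$ with residue field $F$ and value group $\Gamma$.

* **Theorem 1.3, their main existential result.** One existential $\mathcal L_{\rm Mac}$-formula defines $\mathcal O_v$ whenever $\operatorname{char}F\neq2$ and $F$ is finite, Hilbertian, or PAC but not 2-closed. The proof does not produce the formula.
* **Proposition 4.6.** There is no existential $\mathcal L_{\rm Mac}$-definition if $\operatorname{char}F=0$, $F\equiv F((\mathbb Q))$ and $\Gamma\equiv\Gamma\oplus\mathbb Q$.
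* **Theorem 2.8.** There is a universal $\mathcal L_{\rm Mac}$-definition if, for some prime $\ell\ne\operatorname{char}F$ with $\zeta_\ell\in K$, the group $F^\times/F^{\times\ell}$ is finite and $\Gamma$ has no nonzero $\ell$-divisible convex subgroup.
* **Theorem 1.4 and Corollary 3.8.** There is a uniform ∃∀-definition in $\mathcal L_{\rm ring}$ for $\Gamma=\mathbb Z$, and an ∃∀-definition whenever $\Gamma$ is regular and not divisible.

Their Example 5.5 leaves open whether the valuation on $\mathbb Q_p((t))((s))$ with value group $\mathbb Z\oplus\mathbb Z$ is ∃∀-definable, even for a single $p$.

Anscombe and Fehm [AF17] later characterized existential and universal definability of equicharacteristic henselian valuation rings in $\mathcal L_{\rm ring}$. This does not decide the Macintyre case: $\mathbb C(s)[[t]]$ is existentially definable in $\mathcal L_{\rm Mac}$ but not in $\mathcal L_{\rm ring}$. Fehm and Jahnke [FJ] obtained ∃∀-definitions under conditions on the residue field which $\mathbb Q_p$ does not satisfy. Value groups and residue fields that force definability, with no bound on the quantifiers, are studied in [BDJT].

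### Notation

Let $S$ be a set of primes. An *$S$-number* is a positive integer whose prime factors all lie in $S$. Put
$$\mathcal L_S=\mathcal L_{\rm ring}\cup\{P_n: n\text{ an }S\text{-number}\}.$$
The empty set gives the ring language, and the set of all primes gives $\mathcal L_{\rm Mac}$.

We write $A\le_S B$ if the field $A$ is an $\mathcal L_S$-substructure of $B$. We write $A\sqsubseteq_S B$ if every existential $\mathcal L_S$-sentence true in $A$ is true in $B$. Equivalently, $A$ has an $\mathcal L_S$-embedding into an elementary extension of $B$. For valued fields, the same notation refers to $\mathcal L_S$ with a predicate $\mathcal O$ for the valuation ring.

For a field $F$ put
$$S_F=S\setminus\{\operatorname{char}F\},\qquad i_n(F)=(F^\times:F^{\times n})\in\mathbb N\cup\{\infty\}.$$
A group is *$S$-divisible* if it is $\ell$-divisible for all $\ell\in S$. A valuation $w$ on $F$ is *$S$-compatible* if $1+\mathfrak m_w\subseteq F^{\times n}$ for all $S$-numbers $n$.

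**Definition.** A pair of fields $(F_1,F_2)$ is an *$S$-obstruction* if one of the following holds, where $S'=S_{F_2}$.

* **(O1)** $F_1$ has a nontrivial $S'$-compatible valuation $w$ with $F_1w\sqsubseteq_{S'}F_2$.
* **(O2)** $F_1^\times$ is $S'$-divisible and $F_2$ contains an algebraically closed field.

A field $F$ has *$S$-embedded residue* if $(F_1,F)$ satisfies (O1) for some $F_1\equiv F$. For $S=\emptyset$ this is the notion of [AF17].

### New results

**Theorem A (existential definitions).** *For every field $F$ and every $S$, the following are equivalent.*

1. *$F$ does not have $S$-embedded residue.*
2. *One existential $\mathcal L_S$-formula defines $\mathcal O_v$ in every henselian $(K,v)$ with $Kv\equiv F$.*
3. *$\mathcal O_v$ is existentially $\mathcal L_S$-definable in some equicharacteristic, nontrivially valued henselian $(K,v)$ with $Kv\equiv F$.*

So in equal characteristic the value group plays no role, even though the predicates $P_n$ detect divisibility in it.

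**Theorem B (uniformity).** *Let $\mathcal F$ be an elementary class of fields. If no pair from $\mathcal F$ is an $S$-obstruction, then one existential $\mathcal L_S$-formula defines $\mathcal O_v$ in all henselian $(K,v)$ with $Kv\in\mathcal F$.*

*The converse holds if no member of $\mathcal F$ has characteristic in $S$. It also holds if all members of $\mathcal F$ have the same characteristic.*

**Theorem C (an explicit and sharp form of [FP, Theorem 1.3]).** *Let $\nu(y)$ be the formula $\neg P_2(y^2-4)\vee\neg P_3(y^3+9)$. Then*
$$\Phi(x):\qquad \exists y\,\big(\nu(y)\wedge\nu(x^{841}-x-y)\big)$$
*defines $\mathcal O_v$ in every henselian $(K,v)$ such that*

* *$Kv$ is Hilbertian, of any characteristic; or*
* *$\operatorname{char}K\ne2$, and $Kv$ is finite or is PAC but not 2-closed.*

*No quantifier-free $\mathcal L_{\rm Mac}$-formula does this. Moreover, the condition $\operatorname{char}K\neq2$ is needed for both kinds of residue field:*

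* **(a)** *No existential $\mathcal L_{\rm Mac}$-formula defines $\mathbb F_{2^m}[[t]]$ in $\mathbb F_{2^m}((t))$ for all large $m$.*
* **(b)** *There is a PAC field $F$ of characteristic 2, not 2-closed, such that $F[[t]]$ is not existentially $\mathcal L_{\rm Mac}$-definable in $F((t))$.*

Part (a) shows that the change of language in [CDLM] was unavoidable.

**Theorem D (universal definitions).** *Let $(K,v)$ be equicharacteristic, henselian and nontrivially valued, with residue field $F$. Put $S_0=\{\ell\in S_F:i_\ell(F)<\infty\}$. Then $\mathcal O_v$ is universally $\mathcal L_S$-definable if and only if at least one of the following holds.*

* **(U1)** $F((\mathbb Q))\not\sqsubseteq_{S_F}F$.
* **(U2)** *For some $S_0$-number $n$, the group $vK$ has no nonzero $n$-divisible convex subgroup.*

**Theorem E (∃∀-definitions).** *For an elementary class $\mathcal G$ of ordered abelian groups, the following are equivalent.*

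1. *One ∃∀-formula of $\mathcal L_{\rm ring}$ defines $\mathcal O_v$ in every henselian $(K,v)$ with $vK\in\mathcal G$, in all characteristics.*
2. *One such formula defines $\mathbb C[[\Gamma]]$ in $\mathbb C((\Gamma))$ for all $\Gamma\in\mathcal G$.*
3. *There is no existentially closed embedding of ordered groups $\Gamma_1\to\Gamma_2/\Delta$ with $\Gamma_1,\Gamma_2\in\mathcal G$ and $\Delta$ a nonzero convex subgroup of $\Gamma_2$.*

*For each $r\geq1$, these conditions hold for the class of groups elementarily equivalent to the lexicographic power $\mathbb Z^r$.*

The case $r=2$ answers the question of [FP, Example 5.5] positively, uniformly in $p$.

The main tool for Theorems A–D is the following.

**Theorem F (transfer).** *Let $(K,u)$ and $(L,v)$ be valued fields such that $K,Ku,L,Lv$ all have characteristic $p\ge0$. Put $S'=S\setminus\{p\}$. Suppose that $u$ is $S'$-compatible (for example, henselian), and that $v$ is henselian and nontrivial. Then $(K,u)\sqsubseteq_S(L,v)$ if and only if*

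* **(a)** $Ku\sqsubseteq_{S'}Lv$;
* **(b)** *$i_n(K)\le i_n(L)$ for all $S'$-numbers $n$;*
* **(c)** *if $p\in S$ and $L$ is perfect, then $K$ is perfect.*

For $S=\emptyset$, Theorems A, B, D and F are due to Anscombe and Fehm [AF16, AF17]. We follow their strategy of comparing valuations and of reducing to tame fields. The additional work is to control power classes while changing the valuation, and to handle $P_p$ in characteristic $p$. We do not characterize existential or universal definability for individual fields of mixed characteristic.

## 2. Preliminaries

**Prestel's criterion** ([Pr]; [FP, Proposition 2.1]). Consider an elementary class of valued fields, and let $(K_1,v_1),(K_2,v_2)$ range over it. The valuation ring has a uniform definition that is

* existential in $\mathcal L_S$ iff $K_1\le_SK_2$ always implies $\mathcal O_{v_1}\subseteq\mathcal O_{v_2}$;
* universal in $\mathcal L_S$ iff $K_1\le_SK_2$ always implies $\mathcal O_{v_2}\cap K_1\subseteq\mathcal O_{v_1}$;
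* ∃∀ in $\mathcal L_{\rm ring}$ iff $K_1\prec_\exists K_2$ always implies $\mathcal O_{v_1}\subseteq\mathcal O_{v_2}$.

Here $\prec_\exists$ means "is existentially closed in".

**Tame fields.** We use the following facts from Kuhlmann's work.

* **(T1)** Henselian fields of residue characteristic 0 are tame. So are maximal valued fields with perfect residue field of characteristic $p>0$ and $p$-divisible value group. Tame fields are henselian and perfect [Ku16, §3].
* **(T2)** If $K_0$ is relatively algebraically closed in a tame field $(K,u)$ and $K_0u=Ku$, then $K_0$ is tame and $uK/uK_0$ is torsion-free [Ku16, Lemma 3.7].
* **(T3)** A tame field is existentially closed in a valued field extension if its value group and residue field are existentially closed in those of the extension [Ku16, Theorem 1.4].
* **(T4)** Let $k$ be trivially valued and let $s_1,\dots,s_r$ have $\mathbb Z$-independent values. Then the henselization $k(s_1,\dots,s_r)^h$ has no proper finite immediate extension. This is a case of the generalized stability theorem [Ku10].

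We also use two standard extension facts. A valuation extends to any larger field with algebraic residue extension. Any prescribed extensions of the value group and the residue field are realized by some henselian valued extension.

If $u$ is an $S$-compatible valuation on $K$ and $n$ is an $S$-number, there is an exact sequence
$$1\to (Ku)^\times/(Ku)^{\times n}\to K^\times/K^{\times n}\to uK/n\,uK\to0.\tag{1}$$
In particular, $i_n(K)=i_n(Ku)\cdot(uK:n\,uK)$.

**Lemma 1.** *Let $(K,u)\subseteq(L,v)$ be valued fields.*

* **(a)** *If $v$ is henselian, $\operatorname{char}Lv\notin S$ and $K\le_SL$, then $u$ is $S$-compatible and $Ku\le_SLv$.*
* **(b)** *If $u$ is $S$-compatible, $Ku\le_SLv$ and $uK=vL$, then $K\le_SL$.*

*Proof.* Let $n$ be an $S$-number.

(a) A unit of $\mathcal O_u$ whose residue is an $n$-th power in $Lv$ is an $n$-th power in $L$ by Hensel's lemma, and hence in $K$. Both assertions follow.

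(b) Let $x=y^n$ with $x\in K^\times$ and $y\in L$. Choose $z\in K$ with $u(z)=v(y)$. The residue of $x/z^n$ is an $n$-th power in $Lv$, hence in $Ku$. So $x\in K^{\times n}(1+\mathfrak m_u)=K^{\times n}$. ∎

**Lemma 2.** *Let $v,u$ be incomparable valuations on $K$, with $v$ henselian. Let $E$ be the residue field of their finest common coarsening, and let $\bar v,\bar u$ be the induced valuations on $E$. Then $Ku$ is algebraically closed and $\bar uE$ is divisible.*

*If $u$ is $S$-compatible, then $(Kv)^\times$ and the nonzero convex subgroup $\bar vE$ of $vK$ are $S$-divisible.*

*Proof.* The valuations $\bar v,\bar u$ are nontrivial and independent, and $\bar v$ is henselian. The henselization of $(E,\bar u)$ therefore carries two independent nontrivial henselian valuations. By F. K. Schmidt's theorem [EP, Theorem 4.4.1], it is separably closed. So its residue field $Ku$ is algebraically closed and its value group $\bar uE$ is divisible.

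If $u$ is $S$-compatible, so is $\bar u$. By (1), $E^\times$ is then $S$-divisible. This passes to $(E\bar v)^\times=(Kv)^\times$ and to $\bar vE$. ∎

## 3. Proof of Theorem F

For necessity, embed $(K,u)$ in an elementary extension of $(L,v)$. Condition (a) follows from Lemma 1(a), and (b) and (c) are immediate.

Now assume (a)–(c). By introducing new variables, every existential sentence can be written as a disjunction of sentences
$$\exists \mathbf x\,\Big(\psi(\mathbf x)\wedge\bigwedge_{i\in I}\neg P_{n_i}(x_i)\Big).\tag{2}$$
Here $\psi$ is a conjunction of polynomial equations over $\mathbb Z$ and of conditions $x_i\in\mathcal O$ or $x_i\notin\mathcal O$, and each $n_i$ is a power of a prime in $S$. Suppose (2) holds in $K$. We show that it holds in $L$.

### 3.1. The case $p\notin S$

**Step 1: reductions.** Suppose $p>0$, and let $M$ be a field or valued field of characteristic $p$. The quotient $(M^{\rm perf})^\times/M^\times$ is $p$-power torsion. So passing to the perfect hull does not change $M^\times/M^{\times n}$ for $S$-numbers $n$. Thus $M^{\rm perf}$ is the union of a chain of $\mathcal L_S$-substructures $M^{1/p^m}$, each isomorphic to $M$. It therefore has the same existential theory as $M$.

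Replace $L$ by its perfect hull. Replace $K$ successively by its henselization, its perfect hull, and a maximal immediate extension. By the preceding paragraph, Lemma 1(b) and (1), the hypotheses are preserved, and it suffices to treat the new fields. By (T1), $K$ is now tame. We may also assume that $(L,v)$ is $\kappa$-saturated for some $\kappa>|K|+\aleph_0$.

In a perfect equicharacteristic henselian field, a maximal subfield of the valuation ring maps isomorphically onto the residue field. Choose such a subfield $k\subseteq\mathcal O_u$. By (a) and saturation, $k$ has an $\mathcal L_S$-embedding into $Lv$. Lift it to a field embedding $\iota:k\to\mathcal O_v$. Taking residues shows that
$$\iota(a)\in L^{\times n}\ \Longrightarrow\ a\in k^{\times n}\qquad\text{for every $S$-number }n.\tag{3}$$

**Step 2: a solution in a small subfield.** *There are $s_1,\dots,s_r\in K^\times$ with $\mathbb Z$-independent values such that some solution $\mathbf b$ of (2) in $K$ has all its coordinates in $k(\mathbf s)^h$.*

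Choose $T\subseteq K^\times$ whose values form a maximal $\mathbb Z$-independent family. Let $K_0$ be the relative algebraic closure of $k(T)$ in $K$. By (T2), $K_0$ is tame and $K/K_0$ is immediate. By (T3), $K_0\prec_\exists K$ as valued fields.

Let $\mathbf a$ solve (2) in $K$. For $i\in I$ choose $c_i\in K_0$ with $a_i\in c_i(1+\mathfrak m_u)$. Then some $\mathbf b$ in $K_0$ satisfies $\psi$ and has $b_i\in c_i(1+\mathfrak m_u)$ for $i\in I$. By Hensel's lemma, $\mathbf b$ is again a solution of (2) in $K$.

Choose a finite $T_0\subseteq T$ such that $E=k(T_0,\mathbf b)$ is finite over $k(T_0)$. Then $uE$ is free of rank $r=|T_0|=\operatorname{trdeg}(E/k)$. Choose $s_1,\dots,s_r\in E$ whose values form a basis of $uE$. The extension $E/k(\mathbf s)$ is finite and immediate, so $E\subseteq k(\mathbf s)^h$ by (T4).

**Step 3: a map of power classes.** *For each $S$-number $n$ there is a homomorphism $\theta:K^\times\to L^\times/L^{\times n}$, induced by $\iota$ on $k^\times$, such that for each prime power $d\mid n$,*
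$$\theta(x)\in L^{\times d}/L^{\times n}\ \Longrightarrow\ x\in K^{\times d}.\tag{4}$$

By the Chinese remainder theorem, we may assume that $n$ is a power of a prime $\ell\in S$. Let $\mu$ be the group of $\ell$-power roots of unity in $L$. Put
$$G=uK,\qquad C=L^\times/\iota(k^\times)\mu.$$

The group $C$ has no $\ell$-torsion. Indeed, suppose $x^\ell=\iota(a)\zeta$, where $\zeta^m=1$ and $m$ is a power of $\ell$. Then $x^{\ell m}=\iota(a^m)$. By (3), $a^m=b^{\ell m}$ for some $b\in k$, so $x\in\iota(b)\mu$.

We claim that $\dim_{\mathbb F_\ell}G/\ell G\le\dim_{\mathbb F_\ell}C/C^\ell$ as cardinals. If $i_\ell(L)=\infty$, saturation gives $|L^\times/L^{\times\ell}|\ge\kappa$. Hence $|C/C^\ell|\ge\kappa$, and the claim follows. Otherwise, for $m=\ell^e$, (1) and (b) give the following inequalities between finite numbers:
$$i_m(k)\,(G:\ell G)^e=i_m(K)\le i_m(L)\le i_m(k)\,(\mu:\mu^m)\,(C:C^\ell)^e.$$
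The group $\mu$ is finite or divisible, so $(\mu:\mu^m)$ is bounded. Letting $e\to\infty$ proves the claim.

Choose elements $t_\alpha\in K^\times$ whose values form a basis of $G/\ell G$. By the claim, there are elements $c_\alpha\in L^\times$, with the same index set, that are independent in $C/C^\ell$. Since $G$ is torsion-free, the values $u(t_\alpha)$ form a basis of the free $\mathbb Z/n$-module $G/nG$. So (1) splits:
$$K^\times/K^{\times n}=k^\times/k^{\times n}\times\bigoplus_\alpha(\mathbb Z/n)\,t_\alpha.$$
Define $\theta$ by $\iota$ on the first factor and by $t_\alpha\mapsto c_\alpha$.

Suppose $\iota(a)\prod c_\alpha^{e_\alpha}\in L^{\times d}$ with $d\mid n$. The $c_\alpha$ are independent modulo $C^\ell$, and $C$ has no $\ell$-torsion, so $d$ divides every $e_\alpha$. Then $a\in k^{\times d}$ by (3). This proves (4).

**Step 4: the embedding.** Let $n$ be the least common multiple of the $n_i$, and take $\theta$ from Step 3. We claim that there are $y_i\in L^\times$ in the classes $\theta(s_i)$ such that
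$$u(\mathbf s^{\mathbf e})>0\ \Longrightarrow\ v(\mathbf y^{\mathbf e})>0\qquad(\mathbf e\in\mathbb Z^r).\tag{5}$$

By saturation, it suffices to treat finitely many $\mathbf e$ with $u(\mathbf s^{\mathbf e})>0$. The corresponding inequalities $\mathbf e\cdot\boldsymbol\lambda>0$ have a solution in $uK$. The theory of nontrivial divisible ordered abelian groups is complete, so they have a solution in $\mathbb Q$, and hence a solution $\boldsymbol\lambda\in\mathbb Z^r$.

Choose representatives $z_i$ of $\theta(s_i)$. Since $v$ is nontrivial, there is $\pi\in L^\times$ with $v(\pi)>|v(\mathbf z^{\mathbf e})|$ for these finitely many $\mathbf e$. Then $y_i=z_i\pi^{n\lambda_i}$ works.

By (5), the $v(y_i)$ are $\mathbb Z$-independent, and $u(s_i)\mapsto v(y_i)$ defines an embedding of ordered groups. On both sides, the value of a polynomial over $k$ is the least value of its monomials. So $\iota$ and $s_i\mapsto y_i$ define an embedding of valued fields $k(\mathbf s)\to L$. It extends to an embedding $j:k(\mathbf s)^h\to L$.

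Every nonzero $x\in k(\mathbf s)^h$ has the form $a\,\mathbf s^{\mathbf e}(1+\varepsilon)$ with $a\in k^\times$ and $u(\varepsilon)>0$. Therefore $j(x)L^{\times n}=\theta(x)$. By (4), $j(\mathbf b)$ solves (2) in $L$.

### 3.2. The case $p\in S$

In characteristic $p$, an element is not a $p^e$-th power exactly when it equals $z^{p^b}$ for some $b<e$ and some $z$ that is not a $p$-th power. So we may assume that each $n_i$ in (2) is either prime to $p$ or equal to $p$. Put $J=\{i\in I:n_i=p\}$.

If $J$ is empty, §3.1 applies. Otherwise $K$ is imperfect, and so is $L$ by (c). By §3.1, after replacing $L$ by an elementary extension, we may assume that $(K,u)\subseteq(L,v)$ and $K\le_{S'}L$.

Let $\mathbf a$ solve (2) in $K$. It suffices to find a ring homomorphism $j:\mathbb F_p[\mathbf a]\to L$ such that
$$j(a_i)\in a_i(1+\mathfrak m_v)\ \text{ for all }i,\qquad j(a_i)\notin L^p\ \text{ for }i\in J.\tag{6}$$
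Indeed, $j$ preserves the equations. The first condition in (6) preserves membership and non-membership in $\mathcal O$, as well as the conditions $\neg P_{n_i}$ with $p\nmid n_i$.

Write $E=\mathbb F_p(\mathbf a)=\mathbb F_p(t_1,\dots,t_d,y)$, where $\mathbf t$ is a separating transcendence basis. Let $f$ be the minimal polynomial of $y$ over $\mathbb F_p(\mathbf t)$. Choose a nonzero $h\in\mathbb F_p[\mathbf t]$ such that $R=\mathbb F_p[\mathbf t,1/h]$ contains the coefficients of $f$, and $A=R[y]$ contains $\mathbf a$ and $1/f'(y)$. Then $A$ is stable under the derivations $\partial_m=\partial/\partial t_m$.

Apply the implicit function theorem for henselian fields [PZ, Theorem 7.4] to the simple root $y$ of $f$. For $\boldsymbol\tau\in L^d$ near $\mathbf t$, it gives a homomorphism $j_{\boldsymbol\tau}:A\to L$ with $\mathbf t\mapsto\boldsymbol\tau$. For each $z\in A$, we have $j_{\boldsymbol\tau}(z)\to z$ as $\boldsymbol\tau\to\mathbf t$. Hence the first condition in (6) holds for all $\boldsymbol\tau$ in some neighbourhood $V$ of $\mathbf t$.

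Since $L$ is imperfect, it has a derivation $D$ and an element $\xi$ with $D\xi=1$. For $z\in A$,
$$D(j_{\boldsymbol\tau}z)=\sum_m j_{\boldsymbol\tau}(\partial_mz)\,D\tau_m.\tag{7}$$
To see this, note that both sides are derivations along $j_{\boldsymbol\tau}$ and agree on $R$. They agree on $y$ because $f(y)=0$ and $f'(y)$ is a unit.

For $i\in J$ we have $a_i\notin E^p$, so some $\partial_ma_i$ is nonzero. Hence the polynomial
$$g=\prod_{i\in J}\sum_m(\partial_ma_i)Z_m\ \in A[\mathbf Z]$$
is nonzero. The domain $A[\mathbf Z]$ is algebraic over $\mathbb F_p[\mathbf t,\mathbf Z]$. So $g$ divides, in $A[\mathbf Z]$, some nonzero $H\in\mathbb F_p[\mathbf t,\mathbf Z]$.

Put $\tau_m=t_m+\alpha_m^p+\xi\beta_m^p$ with $\alpha_m,\beta_m\in L$. Then $D\tau_m=Dt_m+\beta_m^p$. These formulas express $(\boldsymbol\tau,D\boldsymbol\tau)$ as a polynomial map in $(\boldsymbol\alpha,\boldsymbol\beta)$, and this map is surjective over $L^{\rm alg}$. Thus $H(\boldsymbol\tau,D\boldsymbol\tau)$ is a nonzero polynomial in $(\boldsymbol\alpha,\boldsymbol\beta)$.

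Neighbourhoods of $0$ in $L$ are infinite. So we can choose $\boldsymbol\alpha,\boldsymbol\beta$ with $\boldsymbol\tau\in V$ and $H(\boldsymbol\tau,D\boldsymbol\tau)\ne0$. Since $g\mid H$, equation (7) gives $D(j_{\boldsymbol\tau}a_i)\neq0$ for all $i\in J$. These elements are therefore not $p$-th powers. This proves (6), and with it Theorem F. ∎

**Corollary 3.** *The existential theory of $\mathbb F_q((t))$ in $\mathcal L_{\rm Mac}\cup\{\mathcal O\}$ is decidable.*

*Proof.* Consider the recursively axiomatized theory of equicharacteristic henselian fields with residue field $\mathbb F_q$ and value group elementarily equivalent to $\mathbb Z$. Its models are imperfect. By (1) and Theorem F, they all satisfy the same existential sentences. So the theory proves or refutes each existential sentence. ∎

## 4. Existential definitions

All negative results for existential formulas use the following observation.

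**(∗)** *Let $(K_1,v_1)$ and $(K_2,v_2)$ be valued fields. Suppose $K_1$ has a valuation $u$ with $\mathcal O_{v_1}\not\subseteq\mathcal O_u$ and $(K_1,u)\sqsubseteq_S(K_2,v_2)$. Then no existential $\mathcal L_S$-formula defines both $\mathcal O_{v_1}$ and $\mathcal O_{v_2}$.*

Indeed, if $\varphi$ defined both, then $\exists x\,(\varphi(x)\wedge x\notin\mathcal O)$ would hold in $(K_1,u)$ and fail in $(K_2,v_2)$.

### Proof of Theorem B

Suppose there is no uniform definition. By Prestel's criterion, there are henselian $(K_i,v_i)$ with residue fields $F_i\in\mathcal F$ such that $K_1\le_SK_2$ and $\mathcal O_{v_1}\not\subseteq\mathcal O_{v_2}$.

Put $u=v_2|_{K_1}$ and $S'=S_{F_2}$. By Lemma 1(a), $u$ is $S'$-compatible and $K_1u\le_{S'}F_2$. If $u$ properly refines $v_1$, the valuation it induces on $F_1$ gives (O1). Otherwise $u$ and $v_1$ are incomparable, and Lemma 2 gives (O2).

For the converse, assume one of the two conditions on characteristics. Let $(F_1,F_2)$ be an obstruction from $\mathcal F$, and put $S'=S_{F_2}$. We first construct a henselian $(K_1,v_1)$ with residue field $F_1$ and an $S'$-compatible valuation $u$ on $K_1$ such that
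$$\mathcal O_{v_1}\not\subseteq\mathcal O_u,\qquad K_1u\sqsubseteq_{S'}F_2.$$

In case (O1), take $K_1=F_1((t))$ and let $u$ be the composite of $v_1$ with $w$. It is $S'$-compatible by Hensel's lemma for $v_1$.

In case (O2), take $K_1=F_1((\mathbb Q))$ if $F_1$ and $F_2$ have the same characteristic. Otherwise take a henselian $(K_1,v_1)$ of characteristic 0, not algebraic over $\mathbb Q$, with residue field $F_1$ and divisible value group. In both cases $\operatorname{char}F_1\notin S'$, so $K_1^\times$ is $S'$-divisible by (1).

Still in case (O2), choose $x\in\mathcal O_{v_1}$ transcendental over the prime field. Choose a valuation $u$ on $K_1$ with $u(x)<0$ whose residue field is algebraic over the prime field of $F_2$. Then $u$ is $S'$-compatible and $K_1u$ embeds in $F_2$. This is an $\mathcal L_{S'}$-embedding, because $(K_1u)^\times$ is $S'$-divisible.

It remains to construct $(K_2,v_2)$ as in (∗).

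* Suppose $\operatorname{char}F_2\notin S$, so that $S'=S$. Choose $F_2^*\succ F_2$ with $K_1u\le_SF_2^*$. Take a henselian extension $(K_2,v_2)$ of $(K_1,u)$ with the same value group and with residue field $F_2^*$. Lemma 1(b) gives $K_1\le_SK_2$.
* Otherwise, all the fields involved have the same characteristic $p\in S$. Take $K_2=F_2((\Gamma))$, where $\Gamma$ is a lexicographic sum of infinitely many copies of $\mathbb Z$. This field is imperfect, and $i_n(K_2)=\infty$ for all $n>1$. Theorem F gives $(K_1,u)\sqsubseteq_S(K_2,v_2)$.

In either case, (∗) excludes a uniform definition. ∎

### Proof of Theorem A

(1)⇒(2). Apply Theorem B to the class of fields elementarily equivalent to $F$. By assumption, no pair from this class satisfies (O1).

Suppose some pair satisfies (O2). Then $F^\times$ is $S_F$-divisible and $F$ contains the algebraic closure of its prime field. Take $F_1\equiv F$ transcendental over the prime field. It has a nontrivial valuation $w$, trivial on the prime field, with algebraic residue field. By $S_F$-divisibility, $w$ is $S_F$-compatible and $F_1w\sqsubseteq_{S_F}F$. This gives (O1), a contradiction.

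(2)⇒(3). Take $K=F((t))$.

(3)⇒(1). Let $(K,v)$ be as in (3), and suppose that $F_1\equiv F$ and $w$ witness (O1). By the Keisler–Shelah theorem, $(Kv)^{\mathcal U}\cong F_1^{\mathcal U}$ for some ultrafilter $\mathcal U$.

Put $(K_1,v_1)=(K,v)^{\mathcal U}$, and let $u$ be the composite of $v_1$ with $w^{\mathcal U}$. Then $u$ is an equicharacteristic, $S_F$-compatible proper refinement of $v_1$, and $K_1u\sqsubseteq_{S_F}Kv$. Conditions (b) and (c) of Theorem F hold because $K_1\equiv K$. Hence $(K_1,u)\sqsubseteq_S(K,v)$. A formula defining $\mathcal O_v$ also defines $\mathcal O_{v_1}$, so this contradicts (∗). ∎

The next corollary contains [FP, Proposition 4.6]. It removes the hypotheses there on the value group and on characteristic zero.

**Corollary 4.** *Suppose $F$ is elementarily equivalent to a field with a nontrivial henselian valuation. Then no nontrivial equicharacteristic henselian valuation with residue field $F$ is existentially definable in $\mathcal L_{\rm Mac}$.*

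*Proof.* Let $S$ be the set of all primes, and let $w$ be a nontrivial henselian valuation on some $F_1\equiv F$. If $w$ has mixed characteristic $(0,p)$, pass to an $\aleph_1$-saturated elementary extension and replace $\mathcal O_w$ by its nontrivial coarsening $\mathcal O_w[1/p]$. So we may assume that $w$ is equicharacteristic, and hence $S_F$-compatible.

Apply Theorem F, for the set $S_F$, to the trivially valued field $F_1w$ and to $(F_1,w)$. Condition (b) holds by (1). We obtain $F_1w\sqsubseteq_{S_F}F_1$. So $F$ has $S$-embedded residue, and Theorem A applies. ∎

## 5. Proof of Theorem C

The use of sums of traces of norm-one elements comes from Poonen [Po]. Related sets are used in [CDLM].

**The inclusion $\Phi(K)\subseteq\mathcal O_v$.** This holds in every henselian field. If $v(y)<0$, Hensel's lemma gives $z,z'\in K$ with
$$z^2-z+y^{-2}=0,\qquad z'+3z'^2+3z'^3=y^{-3}.$$
Then $y^2-4=(y(2z-1))^2$ and $y^3+9=(y(1+3z'))^3$. So $\nu(K)\subseteq\mathcal O_v$. Thus $\Phi(x)$ implies $x^{841}-x\in\mathcal O_v$, and hence $x\in\mathcal O_v$.

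**The reverse inclusion.** Let $x\in\mathcal O_v$, put $F=Kv$, and let $c\in F$ be the residue of $x^{841}-x$.

First suppose $\operatorname{char}K\ne2$. Put
$$U=\{a\in F: X^2-aX+1\text{ has no root in }F\},$$
so that $U=-U$. If $y\in\mathcal O_v$ has residue in $U$, then $X^2-yX+1$ has no root in $K$, and so $y^2-4$ is not a square. It therefore suffices to show that $c\in U+U$.

*$F$ finite.* Let $q=|F|$. By [Po, Lemma 2.3], $U$ is nonempty, and $U+U=F$ when $q>11$. If $q\le11$, then $q-1$ divides $840$, so $c=0\in U+U$.

*$F$ Hilbertian.* The polynomials $X^2-TX+1$ and $X^2-(c-T)X+1$ are separable and irreducible over $F(T)$. Specialize $T$ so that both remain irreducible.

*$F$ PAC with a separable quadratic extension $F'$.* Let $Y$ be the affine conic $N_{F'/F}(z)=1$. Every $z\in Y(F)\setminus\{\pm1\}$ has trace in $U$. In particular $U\neq\emptyset$, which settles $c=0$.

For $c\ne0$, consider the curve $\operatorname{Tr}z_1+\operatorname{Tr}z_2=c$ in $Y\times Y$. Over $F^{\rm alg}$, it is the fibre product of the two separable double covers
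$$a=z_1+z_1^{-1},\qquad a=c-z_2-z_2^{-1}$$
of the affine line. Their branch loci $\{\pm2\}$ and $\{c\pm2\}$ differ, also in characteristic 2. So the curve is geometrically integral. Since $F$ is PAC, the curve has infinitely many $F$-points, and hence one with $z_1,z_2\ne\pm1$. Thus $c\in U+U$.

Now suppose $\operatorname{char}K=2$, so that $F$ is Hilbertian. The polynomials $X^3-(T^3+9)$ and $X^3-((c-T)^3+9)$ are separable and irreducible over $F(T)$. Specialize $T$ to some $a\in F$ so that both remain irreducible. Any lift $y$ of $a$ witnesses $\Phi(x)$.

**One quantifier is needed.** Take $K=\mathbb C(s)((t))$, whose residue field is Hilbertian. Given a quantifier-free formula, let $N\geq1$ be divisible by every $n$ for which $P_n$ occurs in it. Let $x_1\in\mathbb C$ be transcendental, and put $x_2=t^{-N}$. For every nonzero $f\in\mathbb Z[X]$, both $f(x_1)$ and $f(x_2)$ are nonzero $N$-th powers. So the formula cannot separate $x_1\in\mathcal O_v$ from $x_2\notin\mathcal O_v$.

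**Proof of (a).** Let $S$ be the set of all primes. Let $(K_1,v_1)$ be a nonprincipal ultraproduct of the fields $\mathbb F_{2^m}((t))$ with $m$ prime. Let $(K_2,v_2)$ be one with $m$ ranging over the factorials. Call the residue fields $k_1$ and $k_2$.

If $m$ is prime and a prime $\ell$ divides $2^m-1$, then $m\mid\ell-1$. So $k_1^\times$ is divisible. Since $k_1$ is uncountable, it has a nontrivial valuation $w$ with residue field algebraic over $\mathbb F_2$. The group $(k_1w)^\times$ is divisible, and $k_1w$ embeds in $k_2$ because $k_2\supseteq\mathbb F_2^{\rm alg}$.

The composite $u$ of $v_1$ with $w$ is therefore $(S\setminus\{2\})$-compatible and satisfies condition (a) of Theorem F. For odd $n$ we have $i_n(K_1)=n\le i_n(K_2)$, and $K_2$ is imperfect. Hence $(K_1,u)\sqsubseteq_S(K_2,v_2)$. A formula that works for all large $m$ would define both $\mathcal O_{v_1}$ and $\mathcal O_{v_2}$, contradicting (∗).

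**Proof of (b).** The field $k_2$ is pseudofinite. Let $F$ be the fixed field of the Sylow 2-subgroup of its absolute Galois group $\hat{\mathbb Z}$. As an algebraic extension of a PAC field, $F$ is PAC [FrJ, §11.2]. Its absolute Galois group is $\mathbb Z_2$. So $F$ is not 2-closed, and $F^\times$ is divisible by every odd prime.

Since $F\supseteq\mathbb F_2^{\rm alg}$, the pair $(F,F)$ satisfies (O2). As shown in the proof of Theorem A, $F$ then has $S$-embedded residue. Theorem A gives (b). ∎

## 6. Proof of Theorem D

An ordered abelian group $\Gamma$ has a nonzero $n$-divisible convex subgroup if and only if $[0,\gamma]\subseteq n\Gamma$ for some $\gamma>0$. This is a first-order condition.

**Suppose (U1) and (U2) both fail.** Let $(K_1,v_1)$ be an $\aleph_1$-saturated elementary extension of $(K,v)$. By saturation, $v_1K_1$ has a nonzero $S_0$-divisible convex subgroup $\Delta$. Let $u$ be the corresponding proper coarsening of $v_1$, and put $E=K_1u$.

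The field $E$ has a henselian valuation with value group $\Delta$ and residue field $K_1v_1\equiv F$. For every $S_F$-number $n$, (1) gives
$$i_n(E)=i_n(F)=i_n\big(F((\mathbb Q))\big).$$
Indeed, if $n$ is an $S_0$-number, then $\Delta$ is $n$-divisible, and otherwise all three indices are infinite.

Theorem F and the failure of (U1) give $E\sqsubseteq_{S_F}F((\mathbb Q))\sqsubseteq_{S_F}F$. Since $K_1\equiv K$, a second application of Theorem F gives $(K_1,u)\sqsubseteq_S(K,v)$.

If a universal formula $\varphi$ defined $\mathcal O_v$, then the existential sentence $\exists x\,(\neg\varphi(x)\wedge x\in\mathcal O)$ would hold in $(K_1,u)$ and fail in $(K,v)$. So there is no such formula.

**Suppose there is no universal definition.** By Prestel's criterion, there are $(K_i,v_i)\equiv(K,v)$ with $K_1\le_SK_2$ such that $u=v_2|_{K_1}$ satisfies $\mathcal O_u\not\subseteq\mathcal O_{v_1}$. By Lemma 1(a), $u$ is $S_F$-compatible and $E:=K_1u\sqsubseteq_{S_F}F$.

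Assume first that $u$ properly coarsens $v_1$. Then $E$ has a henselian valuation with residue field $K_1v_1\equiv F$, whose value group is a nonzero convex subgroup $\Delta$ of $v_1K_1$. For $S_F$-numbers $n$,
$$i_n(F)\,(\Delta:n\Delta)=i_n(E)\le i_n(F).$$
So $\Delta$ is $S_0$-divisible, and (U2) fails. Also $i_n(F((\mathbb Q)))=i_n(F)\le i_n(E)$. Theorem F gives $F((\mathbb Q))\sqsubseteq_{S_F}E\sqsubseteq_{S_F}F$, so (U1) fails.

Otherwise, $u$ and $v_1$ are incomparable. By Lemma 2, (U2) fails, $F^\times$ is $S_F$-divisible, and $F$ contains the algebraic closure of its prime field. So $F((\mathbb Q))$ embeds in an ultrapower of $F$. This is an $\mathcal L_{S_F}$-embedding, because $F((\mathbb Q))^\times$ is $S_F$-divisible. Hence (U1) fails as well. ∎

## 7. Proof of Theorem E

The implication (1)⇒(2) is trivial.

**(2)⇒(3).** This generalizes the construction in [FJ, Example 3.10]. Suppose that $\Gamma_1\prec_\exists\Gamma_2/\Delta$ with $\Gamma_i\in\mathcal G$ and $\Delta\ne0$ convex. After replacing $(\Gamma_2,\Delta)$ by an ultrapower, we may assume that $\Delta$ is $\aleph_1$-saturated. Then $\Delta$ contains a copy of $\mathbb Q$. It is also pure-injective, so $\Gamma_2\cong\Delta\oplus\Gamma_2/\Delta$.

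Consider
$$K_1=\mathbb C((\mathbb Q))((\Gamma_1))\ \subseteq\ K_2=\mathbb C((\Delta))((\Gamma_2/\Delta))\cong\mathbb C((\Gamma_2)).$$
The field $\mathbb C((\mathbb Q))$ is algebraically closed. So (T3), applied to the outer valuations, gives $K_1\prec_\exists K_2$. By the Ax–Kochen–Ershov theorem, $K_1$ with its outer valuation $v_1$ is elementarily equivalent to the valued field $\mathbb C((\Gamma_1))$.

A formula as in (2) would therefore define $\mathcal O_{v_1}$ in $K_1$ and $\mathbb C[[\Gamma_2]]$ in $K_2$. An element of $\mathbb C((\mathbb Q))$ of negative order lies in the first ring but not in the second. This is impossible, since ∃∀-formulas are preserved by existentially closed embeddings.

**(3)⇒(1).** Suppose (1) fails. By Prestel's criterion, there are henselian $(K_i,v_i)$ with value groups $\Gamma_i\in\mathcal G$ such that $K_1\prec_\exists K_2$ as fields and $\mathcal O_{v_1}\not\subseteq\mathcal O_{v_2}$.

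Embed the field $K_2$ over $K_1$ into an elementary extension $(K_1^*,v_1^*)$ of $(K_1,v_1)$, and put $w=v_1^*|_{K_2}$. From $\Gamma_1\subseteq wK_2\subseteq v_1^*K_1^*$ we obtain $\Gamma_1\prec_\exists wK_2$.

Since $\mathcal O_w\not\subseteq\mathcal O_{v_2}$, the finest common coarsening of $w$ and $v_2$ properly coarsens $v_2$. Its value group is
$$wK_2/D\cong\Gamma_2/\Delta$$
for convex subgroups $D$ and $\Delta\ne0$. The group $D$ is divisible: it is zero if $w$ and $v_2$ are comparable, and otherwise Lemma 2 applies.

Suppose $\Gamma_1\cap D=0$. Since $D$ is divisible, it has a complement $H$ in $wK_2$ that contains $\Gamma_1$. Then $\Gamma_1\prec_\exists H\cong\Gamma_2/\Delta$ as ordered groups, so (3) fails.

Suppose $D_1=\Gamma_1\cap D\neq0$. This is a convex subgroup of $\Gamma_1$, and it is divisible because $\Gamma_1$ is pure in $wK_2$. Lexicographic sums preserve elementary equivalence, so
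$$\Gamma_1\cong D_1\oplus\Gamma_1/D_1\equiv(\mathbb Q\oplus D_1)\oplus\Gamma_1/D_1\cong\mathbb Q\oplus\Gamma_1.$$
Thus $\mathbb Q\oplus\Gamma_1\in\mathcal G$, and its quotient by $\mathbb Q$ is $\Gamma_1$. Again (3) fails. ∎

The last assertion of Theorem E is a case of the following corollary. For a prime $\ell$, let $\rho_\ell(\Gamma)$ be the supremum of the lengths $r$ of chains of convex subgroups $0=\Delta_0\subset\dots\subset\Delta_r$ in which no $\Delta_i/\Delta_{i-1}$ is $\ell$-divisible.

**Corollary 5.** *Fix $\ell$ and $r\geq1$. One ∃∀-formula of $\mathcal L_{\rm ring}$ defines every henselian valuation whose value group has $\rho_\ell=r$ and has no nonzero $\ell$-divisible convex subgroup.*

*Proof.* We have $\rho_\ell(\Gamma)\ge r$ if and only if there are $0=\gamma_0<\gamma_1<\dots<\gamma_r$ with
$$[\gamma_i,\ \gamma_i+\ell\gamma_{i-1}]\cap\ell\Gamma=\emptyset\qquad(1\le i\le r).$$
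Given a chain, choose positive $\gamma_i\in\Delta_i\setminus(\ell\Delta_i+\Delta_{i-1})$. Conversely, given the $\gamma_i$, let $\Delta_i$ be the convex subgroup generated by $\gamma_i$. If $\gamma_i+\Delta_{i-1}$ contained an element of $\ell\Gamma$, then adding a suitable integer multiple of $\ell\gamma_{i-1}$ would move that element into the displayed interval. So $\Delta_i/\Delta_{i-1}$ is not $\ell$-divisible.

Thus "$\rho_\ell\ge r$" is an ∃∀-sentence. It follows that the groups in the statement form an elementary class, and that $\rho_\ell$ cannot decrease along an existentially closed embedding.

Suppose $\Gamma_1\prec_\exists\Gamma_2/\Delta$ with $\Gamma_1,\Gamma_2$ in this class and $\Delta\ne0$ convex. Since $\Delta$ is not $\ell$-divisible,
$$r=\rho_\ell(\Gamma_2)\ge1+\rho_\ell(\Gamma_2/\Delta)\ge1+r,$$
which is absurd. So condition (3) of Theorem E holds. ∎

The case $r=1$ contains the regular non-divisible groups treated in [FP]. Since $\rho_2(\mathbb Z^r)=r$, one ∃∀-formula defines every henselian valuation with value group $\mathbb Z^r$. In particular, one such formula defines the valuation of rank two on $\mathbb Q_p((t))((s))$ with residue field $\mathbb Q_p$, for all primes $p$.

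## References

[AF16] S. Anscombe, A. Fehm, *The existential theory of equicharacteristic henselian valued fields*, Algebra Number Theory 10 (2016).

[AF17] S. Anscombe, A. Fehm, *Characterizing diophantine henselian valuation rings and valuation ideals*, Proc. London Math. Soc. 115 (2017).

[BDJT] B. Boissonneau, A. De Mase, F. Jahnke, P. Touchard, *Growing spines: ad infinitum et ad infinitesimalia*, preprint.

[CDLM] R. Cluckers, J. Derakhshan, E. Leenknegt, A. Macintyre, *Uniformly defining valuation rings in Henselian valued fields with finite or pseudo-finite residue fields*, Ann. Pure Appl. Logic 164 (2013).

[EP] A. J. Engler, A. Prestel, *Valued Fields*, Springer, 2005.

[FJ] A. Fehm, F. Jahnke, *On the quantifier complexity of definable canonical henselian valuations*, Math. Log. Q. 61 (2015); arXiv:1411.6844.

[FP] A. Fehm, A. Prestel, *Uniform definability of henselian valuation rings in the Macintyre language*, Bull. London Math. Soc. 47 (2015); arXiv:1408.4816.

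[FrJ] M. Fried, M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.

[Ku10] F.-V. Kuhlmann, *Elimination of ramification I: the generalized stability theorem*, Trans. Amer. Math. Soc. 362 (2010).

[Ku16] F.-V. Kuhlmann, *The algebra and model theory of tame valued fields*, J. Reine Angew. Math. 719 (2016); arXiv:1304.0194.

[Po] B. Poonen, *Characterizing integers among rational numbers with a universal-existential formula*, Amer. J. Math. 131 (2009).

[Pr] A. Prestel, *Definable henselian valuation rings*, J. Symb. Log. 80 (2015).

[PZ] A. Prestel, M. Ziegler, *Model-theoretic methods in the theory of topological fields*, J. Reine Angew. Math. 299/300 (1978).
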